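\documentclass[twocolumn,epjc3]{svjour3}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\GB}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Exact Reduction and Stability of Gauss-Bonnet Cosmology with Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study Gauss-Bonnet gravity on a Riemann-Cartan spacetime, coupled to an SU(2) gauge model. For minimally coupled matter we eliminate the connection in closed form, assuming no symmetry and no small parameter, wherever the Gauss-Bonnet scalar has a timelike gradient and one $3\times3$ matrix is invertible. We then obtain the quadratic actions about a flat universe at all wavenumbers. A Gauss-Bonnet scalar with a positive kinetic term is ghost-free and exactly luminal at any coupling strength. Gravitational waves are generically not luminal, and the deviation of their squared speed reverses sign between low and high frequency. Their stability requires $H^2>\rho_{\rm tot}/12$ in Planck units, and this bound is sharp. For $f(\GB)$ gravity we find an algebraic Hubble law and show that the mode which destabilizes the torsion-free theory is absent. An explicit model has no ghost or gradient instability from radiation domination to the de Sitter era. Finally, the torsion coupling $\xi_5$ of the renormalizable gauge model produces a tensor ghost for one sign and restores luminality at high frequency for the other.
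\end{abstract}

\section{Introduction}

\subsection{Overview}
The Gauss-Bonnet (GB) invariant $\GB$ is topological in four dimensions. It becomes dynamical when it multiplies a scalar field or enters through a nonlinear function $f(\GB)$ \cite{NO}. Without torsion, the second option faces a serious obstacle. During radiation and matter domination one scalar mode has a negative squared speed, whatever the nonlinear function $f$ \cite{DMT}.

Hu et al.\ \cite{Hu} combined $f(\GB)$ gravity with an SU(2) gauge model that carries the torsion couplings needed to renormalize the matter sector \cite{Shapiro}. They wrote down the field equations of a flat universe and concluded that the GB term acts directly on the Hubble rate $H$. They did not solve for the torsion or for $H$, and did not examine stability. Their gravitational equation is also the torsion-free one, since torsion enters only their matter action. Here torsion enters the curvature itself.

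\subsection{Torsion and the Gauss-Bonnet Invariant}
When $\GB$ is built from an independent Lorentz connection, the connection obeys a differential equation, and this has limited progress. The closest earlier results are the following.
\begin{enumerate}
\item Toloza and Zanelli \cite{TZ} obtained the homogeneous equations for a scalar coupled to the Euler form. Further backgrounds are studied in \cite{ILQ}.
\item The ``varying $\Lambda$'' model \cite{Lambda} corresponds to $f\propto\sqrt{\GB}$. Its canonical analysis gives three degrees of freedom at generic points \cite{ASZ}. Its linear tensor equations were derived in \cite{AJJMZ} and studied there mainly on parity-odd backgrounds.
\item Barrientos et al.\ \cite{Barr} argued that torsion makes gravitational waves luminal for any GB coupling function.
\item Hassan and R\"as\"anen \cite{HR} solved for the connection exactly on the flat background. For other spacetimes they used a gradient approximation with order reduction. They found a negative correction to the scalar kinetic term, which can flip its sign, and left the stability of the untruncated theory open.
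\end{enumerate}
Perturbations with torsion have also been studied in regularized four-dimensional Einstein-GB gravity \cite{Qiu}, which has a different action.

\subsection{Motivation and Innovation}
Our aim is to determine how the GB term changes $H$, and which changes are stable, without a gradient expansion. The starting point is known: the Euler form is the derivative of a Chern-Simons form (see, e.g., \cite{ASZ}). We show that on slices of constant GB scalar this makes the elimination of the connection a problem in $3\times3$ matrix algebra. To our knowledge the resulting action, the closed-form propagation speeds and the stability criteria are new.

Section 2 reduces the action. Section 3 gives the background equations and the Hubble law. Section 4 treats perturbations, and Section 5 discusses the results and their limits. We use $8\pi G=c=\hbar=1$, signature $(-+++)$ and $\epsilon_{0123}=1$. Wedge products are implicit, and $\simeq$ means equality up to total derivatives.

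\section{Field Theory with Torsion and Its Exact Reduction}

Let $e^a$ be the tetrad and $\omega^{ab}$ an independent Lorentz connection with curvature $R^{ab}$. We consider
\begin{align}
S={}&\frac14\int\epsilon_{abcd}\left(e^ae^b+\varphi R^{ab}\right)R^{cd}\nonumber\\
&+\int d^4x\sqrt{-g}\left[-\tfrac12Z(\partial\varphi)^2-V+\mathcal L_M+\Delta\mathcal L\right].\label{action}
\end{align}
The terms have the following meaning.
\begin{enumerate}
\item The first line is $\int d^4x\sqrt{-g}\,(R/2+\varphi\GB/4)$, with both invariants containing torsion.
\item If $Z(\varphi)>0$, the field $\varphi$ is an ordinary scalar, such as an inflaton, with potential $V(\varphi)$. An arbitrary GB coupling function is absorbed locally into the definition of $\varphi$.
\item If $Z=0$, we obtain $R/2+f(\GB)$ with $f''\ne0$ by setting
\begin{equation}
\varphi=4f'(\GB),\qquad V=\GB f'-f.\label{legendre}
\end{equation}
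\item $\mathcal L_M$ contains the SU(2) gauge field, a Higgs doublet $\Phi$ and perfect fluids. It does not depend on $\omega^{ab}$. As in the cosmological part of \cite{Hu}, fermions are omitted.
\item $\Delta\mathcal L$ contains the torsion couplings of \cite{Hu,Shapiro},
\begin{align}
\Delta\mathcal L={}&\Phi^\dagger\Phi\,\big(\xi_2\bar\nabla_\alpha T^\alpha+\xi_3T_\alpha T^\alpha+\xi_4S_\alpha S^\alpha\nonumber\\
&+\xi_5q_{\alpha\beta\gamma}q^{\alpha\beta\gamma}\big)+\xi_0T^\alpha J_\alpha .
\end{align}
Here $T_\beta=T^\alpha{}_{\beta\alpha}$, $S^\alpha$ and $q_{\alpha\beta\gamma}$ are the trace, axial and tensor parts of the torsion $de^a+\omega^a{}_be^b=\frac12T^a{}_{bc}e^be^c$. The current is $J_\alpha=i\Phi^\dagger D_\alpha\Phi+{\rm h.c.}$, and bars mark Levi-Civita quantities.
\end{enumerate}
We call the case $\Delta\mathcal L=0$ \emph{minimal coupling}.

Suppose that $d\varphi$ is timelike, and choose coordinates in which $\varphi=\varphi(t)$. No equation is lost, since the $\varphi$ equation follows from the others by diffeomorphism invariance. Choose the frame $e^0=Ndt$, $e^i=e^i{}_j(dx^j+N^jdt)$. Let $\gamma_{ij}$ be the spatial metric, $D_i$ its covariant derivative, and
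\begin{equation}
\Theta_{ij}=\frac{\dot\gamma_{ij}-2D_{(i}N_{j)}}{2N},\qquad \nu\equiv2\dot\varphi .
\end{equation}
The 24 components of the contorsion $C^{ab}=\omega^{ab}-\bar\omega^{ab}$ are written as
\begin{align}
C^{0i}&=X^i\equiv X_{ij}e^j+w_ie^0,\nonumber\\
C^{ij}&=\epsilon^{ijk}Y^k,\qquad Y^k\equiv Y_{kl}e^l+z_ke^0 .
\end{align}
For a $3\times3$ matrix $A$, put $e_2(A)=\frac12[(\tr A)^2-\tr A^2]$ and let $\cof A$ be its cofactor matrix.

(1) \emph{The Einstein term.} The part linear in $C^{ab}$ is exact. The quadratic part is $\frac14\epsilon_{abcd}e^ae^bC^c{}_fC^{fd}$, which equals
\[
\tfrac12\epsilon_{ijk}e^0e^i(X^jX^k-Y^jY^k)+e^lX^le^mY^m .
\]
In components,
\begin{align}
\tfrac12R\simeq{}&\tfrac12\bar R+e_2(X)-e_2(Y)\nonumber\\
&-\epsilon_{ijk}(w_iY_{jk}+z_iX_{jk}).\label{EH}
\end{align}

(2) \emph{The GB term.} Put $K^i=\omega^{0i}$, and let $\mathcal D$ and $\mathcal F^{ij}$ be the covariant derivative and curvature of the rotation connection $\omega^{ij}$. Then $R^{0i}=\mathcal DK^i$ and $R^{ij}=\mathcal F^{ij}+K^iK^j$. The Bianchi identity $\mathcal D\mathcal F=0$ gives
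\begin{align}
\tfrac14\varphi\,\epsilon_{abcd}R^{ab}R^{cd}&=\varphi\,d\Omega\simeq-\tfrac12\nu\,dt\,\Omega,\nonumber\\
\Omega&=\epsilon_{ijk}K^i\left(\mathcal F^{jk}+\tfrac13K^jK^k\right).
\end{align}
Only the pullback of $\Omega$ to a slice contributes, so this term contains neither $w_i$ nor $z_i$. For minimal coupling they are therefore Lagrange multipliers in (\ref{EH}), and they force $X_{ij}$ and $Y_{ij}$ to be symmetric. The antisymmetric parts of the $X$ and $Y$ equations then fix $w_i$ and $z_i$ algebraically.

On a slice we have $K^i=K_{ij}e^j$ with $K_{ij}=\Theta_{ij}+X_{ij}$, and
\[
\mathcal F^{jk}={}^{(3)}\!R^{jk}+\epsilon^{jkl}DY^l-Y^jY^k,
\]
where ${}^{(3)}\!R^{jk}$ is the curvature two-form of $\gamma_{ij}$. Its contraction with $\epsilon_{ijk}K^i$ is $-2K^{ij}\,{}^{(3)}\!G_{ij}$ times the volume form. After one integration by parts in $DY^l$, the GB Lagrangian density for symmetric $X$ and $Y$ is
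\begin{align}
\sqrt\gamma\,\nu\big[&K^{ij}\,{}^{(3)}\!G_{ij}-\det K\nonumber\\
&-Y^{ij}B_{ij}+K^{ij}(\cof Y)_{ij}\big],\label{GBterm}
\end{align}
where $B_{ij}=\epsilon_{kl(i}D^kK^l{}_{j)}$ is the symmetric curl of $K$. Determinants and matrix products refer to frame components.

(3) \emph{Elimination of $Y$.} Define
\begin{equation}
M_{ij}=N\delta_{ij}-\nu K_{ij},
\end{equation}
and assume $\det M\neq0$. Since $e_2(Y)=\tr\cof Y$ and $M^{ij}(\cof Y)_{ij}=\det M\,e_2(M^{-1}Y)$, the terms of (\ref{EH}) and (\ref{GBterm}) that contain $Y$ add up to
\[
-\det M\;e_2(M^{-1}Y)-\nu\tr(YB).
\]
The $Y$ equation is thus
\[
M^{-1}Y-\tr(M^{-1}Y)\,\mathbf 1=\nu BM/\det M .
\]
Its trace fixes $\tr(M^{-1}Y)$, and the unique solution is
\begin{equation}
Y=\frac{\nu}{\det M}\left[MBM-\tfrac12\tr(MB)\,M\right].\label{Ysol}
\end{equation}
On this solution the $Y$ terms equal $-\frac12\nu\tr(YB)$. Finally we use $\frac12\bar R\simeq\frac12{}^{(3)}\!R-e_2(\Theta)$ and $X=K-\Theta$.

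\medskip\noindent\textbf{Result 1.} \emph{For minimal coupling, wherever $d\varphi$ is timelike and $\det M\ne0$, the first line of (\ref{action}) is equivalent to $\int d^4x\sqrt\gamma\,\ell$, with}
\begin{align}
\ell={}&N(K^{ij}-\gamma^{ij}\tr K)\Theta_{ij}+N\left[\tfrac12{}^{(3)}\!R+e_2(K)\right]\nonumber\\
&+\nu\left[K^{ij}\,{}^{(3)}\!G_{ij}-\det K\right]\nonumber\\
&-\frac{\nu^2}{2\det M}\left[\tr(MBMB)-\tfrac12(\tr MB)^2\right].\label{reduced}
\end{align}

The only time derivative of a gravitational variable is $\dot\gamma_{ij}$, and it appears linearly. Equation (\ref{reduced}) is therefore already in Hamiltonian form, with momentum $\frac12\sqrt\gamma(K^{ij}-\gamma^{ij}\tr K)$. The first line is general relativity, and the other two contain the whole effect of the GB term. The lapse carries no derivatives, and no canonical pair has been added to those of the metric.

\section{Einstein's Equations with the GB Term and the Hubble Rate}

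Take a flat, parity-even universe with a homogeneous Higgs field and vanishing spatial gauge field:
\[
\gamma_{ij}=a^2\delta_{ij},\quad K^i{}_j=U\delta^i_j,\quad Y_{ij}=0 .
\]
The time component of the torsion trace is $T^0=3(U-\dot a/Na)$. Put $\xi=\xi_3\Phi^\dagger\Phi$ and $j=\xi_2\partial_t(\Phi^\dagger\Phi)-\xi_0J_t$. The gravitational and torsion terms of the Lagrangian, divided by $a^3$, are
\[
-6U\frac{\dot a}{a}+3NU^2-\nu U^3-N\xi\,(T^0)^2-jT^0 .
\]
Varying $N$ and $U$, and then setting $N=1$, gives
\begin{align}
3U^2-9\xi(U^2-H^2)-3jH&=\rho_{\rm tot},\label{gen1}\\
2(1-3\xi)(U-H)&=\nu U^2+j.\label{gen2}
\end{align}
Here $\rho_{\rm tot}$ is the energy density of $\varphi$ and of $\mathcal L_M$. The torsion of the full gauge model is thus fixed by algebraic equations.

For the rest of this section we take minimal coupling, with $\Phi$ in its vacuum. The fluids, labelled by $I$, have densities $\rho_I$, pressures $P_I$ and sound speeds $c_I$. We write
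\begin{gather*}
W_I=\rho_I+P_I>0,\qquad W=\textstyle\sum_IW_I,\\
\rho=\textstyle\sum_I\rho_I,\qquad \KK=\tfrac12Z\dot\varphi^2 .
\end{gather*}
The $N$, $U$ and $a$ equations take the form found in \cite{TZ}:
\begin{align}
3U^2&=\rho_{\rm tot}=\rho+V+\KK,\label{b1}\\
H&=U-\tfrac12\nu U^2,\label{b2}\\
2\dot U&=\nu U^3-W-2\KK.\label{b3}
\end{align}
So $U$ is the expansion rate that general relativity would assign to the same energy density. We take $U>0$ and define
\begin{equation}
m=1-\nu U,\qquad b=\nu/m .
\end{equation}
On the background $M=m\mathbf 1$, and (\ref{b2}) implies
\begin{equation}
H/U=\tfrac12(1+m),\qquad m^2+2\nu H=1.\label{ident}
\end{equation}
We assume $m\neq0$. Parity-odd backgrounds have $m=0$ \cite{TZ}, and in the varying-$\Lambda$ model they carry no propagating tensor modes \cite{AJJMZ}.

Now let $Z=0$. From $R^{0i}=(\dot U+HU)e^0e^i$ and $R^{ij}=U^2e^ie^j$ we have $\GB=24U^2(\dot U+HU)$. Equations (\ref{b1})--(\ref{b3}) turn this into
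\begin{equation}
\GB=12U^2(2U^2-W),\qquad 3U^2=\rho+V(\GB),\label{Galg}
\end{equation}
which determines $\GB$ algebraically from the fluid densities. Regard the first expression as a function of $\rho_I$ and $V$. Its partial derivatives are $\partial\GB/\partial V=16U^2-4W$ and $\partial\GB/\partial\rho_I=4\Gamma_I$, where
\begin{equation}
\Gamma_I=(1-3c_I^2)U^2-W .
\end{equation}
We differentiate (\ref{Galg}) in time, using $\dot\rho_I=-3HW_I$, $\dot V=\GB f''\dot\GB$ and $\nu=8f''\dot\GB$. This gives
\begin{align}
\nu&=FH\sum_IW_I\Gamma_I,\label{nuF}\\
F&\equiv\frac{-96f''}{1-f''\GB\,(16U^2-4W)} .
\end{align}
Substitution in (\ref{b2}) yields the expansion rate.

\medskip\noindent\textbf{Result 2.} \emph{In minimally coupled $f(\GB)$ gravity with torsion, wherever the denominators are nonzero,}
\begin{equation}
H=\frac{U}{1+\frac12FU^2\sum_IW_I\Gamma_I},\label{hubble}
\end{equation}
\emph{with $U$ and $\GB$ given by (\ref{Galg}).}

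\medskip
Conversely, (\ref{Galg})--(\ref{hubble}) and fluid conservation solve the whole system. The time derivative of (\ref{b1}) is $6U\dot U=-3HW+\GB\nu/8$, and this reduces to (\ref{b3}). The Hubble rate is thus a function of the densities alone, as in Palatini $f(R)$ gravity. In the torsion-free theory the Friedmann equation contains $\ddot H$. For the special case $f\propto\sqrt\GB$, the algebraic dependence on matter is known \cite{Lambda,AJJMZ}.

\section{Perturbations and Stability}

We write the quadratic action of a Fourier mode as $\int dt\,a^3\ell$, and denote the physical wavenumber by $p=k/a$.

\subsection{Tensor Modes}
Here all the couplings $\xi_i$ are kept. Take $\gamma=a^2e^{h}$ and $K=U\mathbf 1+\sigma$, with $h$, $\sigma$ and $Y$ symmetric, transverse and traceless. No other field has helicity two. In this parametrization $\sqrt\gamma$, $\tr\Theta$ and $\tr K$ are unperturbed, so the $\xi_0,\xi_2,\xi_3,\xi_4$ terms do not contribute. The tensor part of the torsion has components $\sigma_{ij}-\frac12\dot h_{ij}$ and $\epsilon_{ijk}Y_{kl}-\epsilon_{ilk}Y_{kj}$, whence
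\[
q_{\alpha\beta\gamma}q^{\alpha\beta\gamma}=-2\left[(\sigma-\tfrac12\dot h)^2-Y^2\right].
\]
Define
\begin{equation}
\lambda=4\xi_5\Phi^\dagger\Phi,\quad \mu=m+\lambda,\quad D=\mu^2+\nu^2p^2,
\end{equation}
and assume $\mu\ne0$. To the required order ${}^{(3)}\!R\simeq-p^2h^2/4$, ${}^{(3)}\!G_{ij}=p^2h_{ij}/2$ and $\det K=U^3-U\sigma^2/2$. Equations (\ref{EH}) and (\ref{GBterm}) give
\begin{align}
\ell_T={}&\tfrac18(\dot h^2-mp^2h^2)-\tfrac12(1+\lambda)(\sigma-\tfrac12\dot h)^2\nonumber\\
&+\tfrac12\nu U\sigma^2+\tfrac12\nu p^2\sigma h+\tfrac12\mu Y^2-\nu\,YB ,
\end{align}
where $B=\operatorname{curl}\sigma$, so that $B^2\simeq p^2\sigma^2$. Both $Y$ and $\sigma$ are auxiliary:
\begin{equation}
Y=\frac{\nu B}{\mu},\qquad
\sigma=\frac{\mu}{2D}\left[(1+\lambda)\dot h+\nu p^2h\right].\label{sigma}
\end{equation}
For minimal coupling this agrees with the parity-even, pure Euler case of Eq.~(38) of \cite{AJJMZ}. Substituting back,
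\[
8\ell_T=-\lambda\dot h^2-mp^2h^2+\frac{\mu}{D}\left[(1+\lambda)\dot h+\nu p^2h\right]^2 .
\]
Integrating the $h\dot h$ term by parts, we obtain $\ell_T\simeq\frac18(\cA\dot h^2-\cB p^2h^2)$ with
\begin{align}
\cA&=\frac{\mu(1+\lambda)^2}{D}-\lambda,\label{A}\\
\cB&=\frac{\mu^3}{D}-\lambda+\frac1a\frac{d}{dt}\left[\frac{a\mu\nu(1+\lambda)}{D}\right].\label{B}
\end{align}
As a check, freeze the torsion by taking $U=H$ and $\lambda\to\infty$. Then $\cA\to1+\nu H$ and $\cB\to1+\dot\nu$, the known torsion-free coefficients \cite{HN}.

For $\nu\neq0$, the coefficient $\cA$ is monotonic in $p^2$. It runs from $(1+\lambda+\lambda\nu U)/\mu$ at $p=0$ to $-\lambda$ as $p\to\infty$, and $\cB$ has the same limit. This proves the following.

\medskip\noindent\textbf{Result 3.} \emph{For any $\xi_i$, and at any time with $\nu\neq0$, tensor modes are ghost-free at all wavenumbers if and only if}
\begin{equation}
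\xi_5\Phi^\dagger\Phi\le0,\qquad \frac{1+\lambda+\lambda\nu U}{1+\lambda-\nu U}>0 .
\end{equation}
\emph{If $\xi_5\Phi^\dagger\Phi<0$, then $\cB/\cA\to1$ as $k\to\infty$.}

\medskip
For minimal coupling put $y=b^2p^2$. Then
\[
\cA=\frac{1}{m(1+y)},\qquad \cB=\frac{m}{1+y}+\frac1a\frac{d}{dt}\frac{ab}{1+y}.
\]
Using $b\dot y=2y(\dot b-Hb)$, we find
\[
\frac\cB\cA=m^2+m(\dot b+Hb)-\frac{2y}{1+y}\,m(\dot b-Hb),
\]
which simplifies by (\ref{ident}).

\medskip\noindent\textbf{Result 4.} \emph{For minimal coupling, tensor modes are ghost-free if and only if $m>0$, and $c_T^2\equiv\cB/\cA$ is}
\begin{equation}
c_T^2=1+\delta\,\frac{1-b^2p^2}{1+b^2p^2},\qquad \delta=m(\dot b-Hb).\label{cT}
\end{equation}
\emph{Hence $c_T^2>0$ for all $k$ if $|\delta|<1$, while $c_T^2<0$ for some $k$ if $|\delta|>1$. The waves are luminal on a time interval if and only if $b\propto a$ there. By (\ref{ident}), the absence of a ghost requires}
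\begin{equation}
H>\tfrac12U=\sqrt{\rho_{\rm tot}/12}.\label{bound}
\end{equation}

For $|b|p\ll1$ we have $c_T^2=1+\delta$. To first order in $\nu$ this is the torsion-free value $1+\dot\nu-H\nu$. For $|b|p\gg1$ we have $c_T^2=1-\delta$. In this limit $\dot\cA/\cA$ stays bounded, so $\sqrt{1-\delta}$ is the speed of wave fronts. No finite order of the gradient expansion captures this reversal.

The luminality asserted in \cite{Barr} therefore fails whenever $\delta\ne0$. By (\ref{sigma}), at high frequency the contorsion $\sigma-\frac12\dot h$ is as large as the Levi-Civita perturbation, and so it changes the dispersion relation.

\subsection{Scalar Modes}
From now on the coupling is minimal and $\Phi$ is in its vacuum, so gauge and Higgs fluctuations decouple at linear order. Each irrotational fluid has a number density $n_I$, a velocity potential $\chi_I$, and the Lagrangian density \cite{Brown}
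\[
\sqrt\gamma\left[n_I(\dot\chi_I-N^i\partial_i\chi_I)-N\rho_I-\frac{Nn_I(\partial_i\chi_I)^2}{2\rho_I'}\right]
\]
up to fourth order in $\partial_i\chi_I$. Here $\rho_I'=d\rho_I/dn_I$, and on the background $\dot\chi_I=\rho_I'$. The momentum constraint then removes the vector part of $\delta K$, so no gravitational vector mode propagates.

For a scalar mode along $x^3$, write
\begin{gather*}
N=1+\alpha,\quad \gamma_{ij}=a^2e^{2\zeta}\delta_{ij},\quad \delta\chi_I=\rho_I'v_I,\\
K=U\mathbf 1+\operatorname{diag}(u,u,\theta-2u).
\end{gather*}
The symmetric curl $B$ vanishes at first order, so the last line of (\ref{reduced}) drops out. We also have $e_2(\delta K)=2u\theta-3u^2$. At first order ${}^{(3)}\!R=4p^2\zeta$ and ${}^{(3)}\!G^i{}_j=-p^2\zeta\operatorname{diag}(1,1,0)$, and the second-order part of $\sqrt\gamma\,{}^{(3)}\!R$ is $2a^3p^2\zeta^2$ up to a divergence. The terms that vanish by (\ref{b1})--(\ref{b3}) are discarded, and what remains is
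\begin{align}
\ell_S={}&\KK\alpha^2+2\theta(U\alpha-\dot\zeta+mu)-3mu^2\nonumber\\
&+p^2(2\alpha\zeta+m\zeta^2-2\nu u\zeta)\nonumber\\
&-N^3\partial_3\Big(2u+\sum_IW_Iv_I\Big)\nonumber\\
&+\sum_I\Big[\delta\rho_I(\dot v_I-3Hc_I^2v_I-\alpha)-\frac{c_I^2\delta\rho_I^2}{2W_I}\nonumber\\
&\qquad-\tfrac12W_Ip^2v_I^2-3W_Iv_I\dot\zeta\Big].\label{lS}
\end{align}
We introduce the variables
\begin{gather*}
\tau=\zeta/U,\qquad r_I=v_I-\tau,\\
\eta_I=\delta\rho_I+3W_I\zeta,\qquad Q=\textstyle\sum_IW_Ir_I,
\end{gather*}
and reduce (\ref{lS}) in three steps.

(1) \emph{The constraints.} The multipliers $N^3$ and $\theta$ impose
\begin{equation}
u=-\tfrac12(W\tau+Q),\qquad \alpha=\dot\tau+\beta\tau+\frac{mQ}{2U},
\end{equation}
where, by (\ref{b3}),
\[
\beta=\frac{\dot U}{U}+\frac{mW}{2U}=\frac\nu2(U^2-W)-\frac{\KK}{U}.
\]

(2) \emph{The gradient terms.} Insert $\alpha=(\dot\zeta-mu)/U$ and integrate $\zeta\dot\zeta$ by parts. Since $m+\nu U=1$, the second line of (\ref{lS}) becomes
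\[
p^2\left[\Big(m-\frac HU+\frac{\dot U}{U^2}\Big)\zeta^2-\frac{2u\zeta}{U}\right].
\]
By (\ref{b2}) and (\ref{b3}) the coefficient of $\zeta^2$ is $-(\KK+W/2)/U^2$, in which $\nu$ has cancelled. Together with the fluid gradients, this gives $-p^2(\KK\tau^2+\frac12\sum_IW_Ir_I^2)$.

(3) \emph{The remaining terms.} Put $g_I=\beta+3Hc_I^2$ and
\[
E_I=\dot r_I-3Hc_I^2r_I-\frac{mQ}{2U}.
\]
Then $\dot v_I-3Hc_I^2v_I-\alpha=E_I-g_I\tau$. The last term of (\ref{lS}) sums to $6u\dot\zeta$. Integration by parts, with $d(a^3W_I)/dt=-3Hc_I^2a^3W_I$, gives
\[
6u\dot\zeta-3mu^2\simeq\sum_I3UW_I\big(\tau E_I-\tfrac12g_I\tau^2\big)-\tfrac34mQ^2 .
\]
When we substitute $\delta\rho_I=\eta_I-3UW_I\tau$, the terms $\tau E_I$ cancel. We arrive at
\begin{align}
\ell_S\simeq{}&\KK(\alpha^2-p^2\tau^2)-\tfrac34mQ^2\nonumber\\
&+\sum_I\Big[\eta_IE_I-\frac{c_I^2\eta_I^2}{2W_I}-\tfrac12W_Ip^2r_I^2\nonumber\\
&\qquad-\Delta_I\tau\eta_I+\tfrac32UW_I\Delta_I\tau^2\Big],\label{final}
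\end{align}
with
\begin{equation}
\Delta_I=g_I-3Uc_I^2=\tfrac12\nu\Gamma_I-\KK/U .
\end{equation}

Suppose first that $\KK>0$ and $c_I^2>0$. Eliminating $\eta_I$ leaves
\[
\KK(\dot\tau^2-p^2\tau^2)+\sum_I\frac{W_I}{2c_I^2}\left(\dot r_I^2-c_I^2p^2r_I^2\right),
\]
plus terms that are independent of $k$ and contain at most one time derivative.

\medskip\noindent\textbf{Result 5.} \emph{For minimal coupling with $Z>0$, $\nu\neq0$ and $m\ne0$, the scalar sector is ghost-free and its speeds are exactly $1$ and $c_I$, whatever the strength of the GB coupling. Without fluids the complete quadratic action is}
\begin{equation}
S_\zeta=\int d^4x\,a^3\,\frac{Z\dot\varphi^2}{2U^2}\left[\dot\zeta^2-\frac{(\partial_i\zeta)^2}{a^2}\right].
\end{equation}

The sign is that of the original $Z$. In the metric-compatible theory, a sign flip of the effective kinetic function of \cite{HR} therefore does not signal a ghost.

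We can now show that the bound (\ref{bound}) is sharp. Omit the fluids, and choose any $\KK(t)>0$ and any nonvanishing function $b(a)$. Set $m=1/(1+bU)$ and $\nu=mb$, and solve (\ref{b2}) and (\ref{b3}) locally for $a$ and $U$. Since $\varphi=\frac12\int\nu\,dt$ is monotonic, the relations $Z=8\KK/\nu^2$ and $V=3U^2-\KK$ define a model with this solution.

For $b=b_0a$ we have $\delta=0$, and a choice of $b_0$ gives the initial $m$ any positive value other than the Einstein value $1$. Every ratio $H/U>\frac12$ thus occurs in a ghost-free universe whose scalar and tensor modes are all luminal. For constant $b$ we have instead $\delta=-\nu H\neq0$, an explicit non-luminal solution.

Now let $Z=0$ and $\nu\neq0$. In this case $\tau$ is auxiliary. By (\ref{nuF}), the last line of (\ref{final}) sums to
\[
-\frac{\nu\tau}{2}\sum_I\Gamma_I\eta_I+\frac{3U}{4FH}(\nu\tau)^2 .
\]
Eliminating $\nu\tau$ gives
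\begin{align}
\ell_S\simeq{}&\sum_I\Big[\eta_IE_I-\frac{c_I^2\eta_I^2}{2W_I}-\tfrac12W_Ip^2r_I^2\Big]\nonumber\\
&-\frac{FH}{12U}\Big(\sum_I\Gamma_I\eta_I\Big)^2-\tfrac34mQ^2.\label{fG}
\end{align}
Although our gauge fails at $\nu=0$, this action is regular there. In a general gauge its variables are the invariants $\eta_I=\delta\rho_I+3W_I\zeta$ and $r_I=v_I-\zeta/U-U\delta\varphi$, which are also regular. Its equations therefore extend by continuity across isolated zeros of $\nu$.

\medskip\noindent\textbf{Result 6.} \emph{In minimally coupled $f(\GB)$ gravity with torsion, the linear scalar sector has one mode per fluid and no other. The squared speeds are the eigenvalues of}
\begin{equation}
\mathcal C_{IJ}=c_I^2\delta_{IJ}+\frac{FH}{6U}\sqrt{W_IW_J}\;\Gamma_I\Gamma_J .\label{C}
\end{equation}
\emph{Let $m>0$ and $c_I^2\geq0$. If $F\ge0$, there is no scalar ghost or gradient instability. If a pressureless fluid with $\Gamma_I\ne0$ is present, $F\geq0$ is also necessary.}

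\medskip
Indeed, with $\hat\eta_I=\eta_I/\sqrt{W_I}$, the principal part of the Hamiltonian of (\ref{fG}) is
\[
\tfrac12\hat\eta^{\,T}\mathcal C\hat\eta+\tfrac12p^2\sum_IW_Ir_I^2 .
\]
For $F\ge0$ the matrix $\mathcal C$ is a sum of two positive semidefinite matrices. For $F<0$ the diagonal entry of the pressureless fluid is negative. The additional mode responsible for the instability of \cite{DMT} does not appear.

\subsection{A Stable Cosmic History}
It remains to show that the scalar and tensor conditions can hold together at all times. Take radiation and dust, constants $\Lambda>0$ and $\varepsilon>0$, and
\begin{equation}
f''(\GB)=-\varepsilon(\GB^2+\Lambda^4)^{-3/4},\quad f(0)=(2\varepsilon-1)\Lambda .\label{model}
\end{equation}
The value of $f'(0)$ is irrelevant, and (\ref{legendre}) gives $V=\Lambda-2\varepsilon(\GB^2+\Lambda^4)^{1/4}$.

Put $\mathcal E=\rho_r+\rho_d+\Lambda$. The fractions $(\Omega_r,\Omega_d,\Omega_\Lambda)=(\rho_r,\rho_d,\Lambda)/\mathcal E$ range over a compact simplex. With $\GB=\mathcal E^2s$, Eq.~(\ref{Galg}) reads
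\begin{align}
s&=-\tfrac43(\Omega_r+\Omega_d+\hat V)(2\Omega_r+\Omega_d-2\hat V),\nonumber\\
\hat V&=\Omega_\Lambda-2\varepsilon(s^2+\Omega_\Lambda^4)^{1/4}.
\end{align}
At $\varepsilon=0$ the solution satisfies $s^2+\Omega_\Lambda^4>0$ on the whole closed simplex, because $|s|\geq\frac43$ when $\Omega_\Lambda=0$. The implicit function theorem and compactness give a solution $s(\Omega,\varepsilon)$ that is analytic on the closed simplex for all sufficiently small $\varepsilon$. Uniformly in $\Omega$, we then have
\[
\mathcal E^3F=96\varepsilon\,(s^2+\Omega_\Lambda^4)^{-3/4}\,[1+O(\varepsilon)]>0 .
\]

By (\ref{nuF}) and (\ref{hubble}), $H/U$ and $m$ are $1+O(\varepsilon)$, and $b\sqrt{\mathcal E}$ is $\varepsilon$ times an analytic function of $(\Omega,\varepsilon)$. The derivatives of $\Omega$ and $\ln\mathcal E$ with respect to $\ln a$ are polynomials in $\Omega$. Hence $\delta=O(\varepsilon)$, again uniformly.

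As $\Omega_r\to1$, we have $|\GB|=\frac83\rho^2$ and $\Gamma_r=-\frac43\rho$ at zeroth order in $\varepsilon$, and (\ref{hubble}) gives
\begin{equation}
H^2=\frac\rho3\left[1+4\sqrt6\,\varepsilon+O(\varepsilon^2)\right].\label{rad}
\end{equation}
In particular $\nu$ does not vanish identically, so by analyticity its zeros are isolated. Results 4 and 6 now apply.

\medskip\noindent\textbf{Result 7.} \emph{There is an $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, the model (\ref{model}) expands from radiation domination to a de Sitter future. It has no linear ghost or gradient instability at any $a\in(0,\infty)$ and any $k$. Its early expansion rate is shifted according to (\ref{rad}).}

\section{Summary and Discussion}

We have reduced minimally coupled GB gravity with torsion to the closed Hamiltonian form (\ref{reduced}), which replaces the gradient approximation of \cite{HR} in the metric-compatible case. The influence of the GB term on the Hubble rate, pointed out in \cite{Hu}, now takes the explicit form (\ref{gen1}), (\ref{gen2}) and (\ref{hubble}), and it obeys the sharp stability bound (\ref{bound}). Torsion makes the GB scalar luminal and removes the linear instability of $f(\GB)$ cosmology. It does not by itself make gravitational waves luminal. They are luminal for minimal coupling when $b\propto a$, and become so at high frequency when $\xi_5\Phi^\dagger\Phi<0$.

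These results have the following limits.
\begin{enumerate}
\item They are classical, and we make no claim that the gravitational sector is renormalizable. If the action is read as an effective theory, statements about large $k$ apply only below its cutoff.
\item The background equations and the tensor action include all the $\xi_i$. The nonlinear reduction and the scalar action assume minimal coupling.
\item Stability here means the absence of linear ghost and gradient instabilities. For $Z=0$, the lapse enters (\ref{reduced}) nonlinearly only through the $B^2$ term, which the quadratic scalar action does not see. The third degree of freedom found at generic points in \cite{ASZ} may therefore be strongly coupled near a homogeneous universe. For $Z>0$ the scalar is already present at linear order.
\item The model (\ref{model}) is an existence proof and has not been compared with data. The measured speed of gravitational waves \cite{GW} constrains $\delta$. Structure formation should constrain the dust sound speed in (\ref{C}), as it does in Palatini $f(R)$ gravity \cite{Koivisto}.
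\end{enumerate}
Natural next steps are the scalar sector with $\xi_5\neq0$ and the nonlinear initial value problem for (\ref{reduced}).

\end{document}
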